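\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\bigo}{\mathrm{O}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\title{Asymptotic stability of critical pulled fronts via an energy estimate and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Avery and Scheel that localized perturbations of a marginally spectrally stable pulled front, in a scalar parabolic equation of any order, decay like $t^{-3/2}$. The proof uses no Green's function and no expansion at the branch point of the dispersion relation. We observe that the absence of a resonance makes the linearization invertible on its energy space, and that the linear semigroup is then bounded and analytic on $L^2$. Cutting off a solution of the stationary equation at $x=\sqrt t$ gives decay at rate $t^{-3/4}$ in $L^2$, and duality doubles the exponent. The same tools recover the leading order asymptotics and the decay rates for less localized perturbations.
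\end{abstract}

\section{Introduction}

\subsection{Background and main results}

The basic example of a stable state invading an unstable one is the Fisher-KPP equation
\[
u_t=u_{xx}+u-u^2,
\]
which has a monotone front for each speed $c\ge2$. For $c>2$, an exponential weight creates a spectral gap, and perturbations decay exponentially \cite{Sattinger}. For the critical speed $c=2$, no weight moves the essential spectrum away from the origin. Stability in this case was proved in \cite{Kirchgassner,BK,EW}, and Gallay \cite{Gallay} found the sharp rate $t^{-3/2}$ using renormalization. Sandstede and Scheel \cite{SS} attributed this rate to the absence of a resonance at the origin, and Faye and Holzer \cite{FH} turned their observation into a proof based on pointwise bounds for the Green's function.

Avery and Scheel \cite{AS} showed that the same rate holds in equations of any order under purely spectral assumptions. They prove that the resolvent is Lipschitz in $\sqrt\lambda$ between weighted spaces. To do so, they resolve the poles of the spectral projections of a first order system, compare the limiting resolvent kernel with that of the heat equation on odd data, and pass to the full operator with a far-field/core decomposition. The semigroup is then estimated along a contour tangent to the essential spectrum. These linear estimates underlie the front selection theorems in \cite{AS2,Avery}; see \cite{AHS} for a review. The recent treatment of nonlocal advection by Ibrahim and Yue \cite{IY} also proceeds through Lipschitz dependence on $\sqrt\lambda$, which is obtained there from kernel bounds and the resolvent identity.

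Here we prove the main theorem of \cite{AS} without studying the regularity of the resolvent. Writing $\mcl$ for the weighted linearization, the argument has three steps.
\begin{enumerate}[(i)]
\item On its energy space, $-\mcl$ is a compact perturbation of a coercive operator. The spectral assumptions then show that $\mcl$ is invertible there, and that $e^{\mcl t}$ and $t\mcl e^{\mcl t}$ are bounded on $L^2$.
\item For localized $g$, the equation $\mcl u=g$ has a bounded solution. Cutting it off at $x=R$ gives $g=\mcl u_R+g_R$, with $u_R=\bigo(R^{1/2})$ and $g_R=\bigo(R^{-3/2})$ in $L^2$. Hence $\|e^{\mcl t}g\|_{L^2}\le C(t^{-1}R^{1/2}+R^{-3/2})$, which is $\bigo(t^{-3/4})$ for $R=\sqrt t$.
\item The same estimate holds for $\mcl^*$, and the two together give $t^{-3/2}$.
\end{enumerate}

We now recall the setting of \cite{AS}. Consider
\begin{equation}\label{e:eqn}
u_t=\mathcal P(\partial_x)u+f(u),\qquad \mathcal P(\nu)=\sum_{k=1}^{2m}p_k\nu^k,\qquad (-1)^mp_{2m}<0,
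\end{equation}
for $x\in\R$, with real coefficients $p_k$ and a smooth function $f$ such that $f(0)=f(1)=0$ and $f'(1)<0<f'(0)$. In a frame with speed $c_*$, the two rest states have dispersion relations
\[
d^+(\lambda,\nu)=\mathcal P(\nu)+c_*\nu+f'(0)-\lambda,\qquad d^-(\lambda,\nu)=\mathcal P(\nu)+c_*\nu+f'(1)-\lambda.
\]

\begin{hyp}[Linear spreading speed]\label{h:speed}
There are $c_*\in\R$ and $\eta_*,\alpha>0$ such that
\begin{enumerate}[(i)]
\item $d^+(\lambda,\nu-\eta_*)=\alpha\nu^2-\lambda+\bigo(\nu^3)$ as $\nu\to0$;
\item if $d^+(\lambda,ik-\eta_*)=0$ with $k\in\R$ and $\Re\lambda\ge0$, then $k=\lambda=0$.
\end{enumerate}
\end{hyp}

\begin{hyp}[Stable wake]\label{h:left}
If $d^-(\lambda,ik)=0$ with $k\in\R$, then $\Re\lambda<0$.
\end{hyp}

\begin{hyp}[Critical front]\label{h:front}
Equation \eqref{e:eqn} has a solution $q_*(x-c_*t)$ with $q_*(-\infty)=1$ and $q_*(+\infty)=0$. As in \cite{AS}, the limits are attained at an exponential rate; see Section \ref{s:prelim}.
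\end{hyp}

Fix a smooth weight $\omega>0$ equal to $1$ for $x\le-1$ and to $e^{\eta_*x}$ for $x\ge1$, and set
\[
\mcl=\omega\big(\mathcal P(\partial_x)+c_*\partial_x+f'(q_*)\big)\omega^{-1}.
\]

\begin{hyp}[No unstable eigenvalue or resonance]\label{h:res}
The operator $\mcl:H^{2m}\subset L^2\to L^2$ has no eigenvalue in $\{\Re\lambda\ge0\}$, and $\mcl u=0$ has no nonzero bounded solution.
\end{hyp}

Let $\rho\ge1$ be smooth, equal to $1$ for $x\le-1$ and to $\langle x\rangle=(1+x^2)^{1/2}$ for $x\ge1$. For $r\in\R$, define $H^k_r$ by the norm $\|g\|_{H^k_r}=\|\rho^rg\|_{H^k}$, and put $L^2_r=H^0_r$. We write solutions of \eqref{e:eqn} in the co-moving frame as $q_*+v$, with $v(0)=v_0$. Hypotheses \ref{h:speed}--\ref{h:res} are in force throughout. Our main purpose is to prove the following result, which is \cite[Theorem 1]{AS}.

\begin{thm}[Sharp decay]\label{t:main}
For each $r>3/2$ there are $\eps,C>0$ such that, if $\|\omega v_0\|_{H^1_r}<\eps$, then $v$ exists for all $t\ge0$ and
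\[
\|\omega v(t)\|_{H^1_{-r}}\le\frac{C}{(1+t)^{3/2}}\|\omega v_0\|_{H^1_r}.
\]
\end{thm}

The remaining theorems of \cite{AS} follow from the same estimates. The next statement is \cite[Theorem 2]{AS}.

\begin{thm}[Asymptotics]\label{t:asy}
There is a unique solution $\psi$ of $\mcl\psi=0$ such that $\psi(x)-\max(x,0)$ is bounded, and it decays exponentially as $x\to-\infty$. For each $r>5/2$ there are $\eps,C>0$ and a smooth real function $\alpha_*$ on the ball $\{\|\omega v_0\|_{H^1_r}<\eps\}$ such that, for data in this ball and $t>1$,
\[
\|\omega v(t)-\alpha_*(\omega v_0)\,t^{-3/2}\psi\|_{H^1_{-r}}\le\frac{C}{(1+t)^2}\|\omega v_0\|_{H^1_r}.
\]
\end{thm}

The last statement contains \cite[Theorems 3 and 4]{AS}, whose exponents $1+\frac\alpha2$ and $1-\frac\beta2$ are both denoted by $\sigma$ here.

\begin{thm}[Weaker localization]\label{t:low}
Let $|r|<3/2$, $s<r-2$ and $\sigma<\frac12\big(r+\min(\frac32,-s)\big)$. There are $\eps,C>0$ such that $\|\omega v_0\|_{H^1_r}<\eps$ implies
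\[
\|\omega v(t)\|_{H^1_s}\le\frac{C}{(1+t)^{\sigma}}\|\omega v_0\|_{H^1_r},\qquad t\ge0.
\]
\end{thm}

\subsection{Preliminaries, notation, and remarks}\label{s:prelim}

\noindent\textbf{Notation.} We write $\|\cdot\|$ for the norm of $L^2=L^2(\R,\C)$ and for the associated operator norm. The inner product of $L^2$, and its extension to dual pairs, is $\langle\cdot,\cdot\rangle$. The formal adjoint of $\mcl$ is $\mcl^*$.

\medskip\noindent\textbf{Convergence of the front.} Exponential convergence of $q_*$ is stated in \cite[Section 1.2]{AS} and used throughout that paper. It is automatic at a rest state which is hyperbolic for the traveling wave equation. Hypothesis \ref{h:left} makes $u=1$ hyperbolic. The state $u=0$ is hyperbolic unless $d^+(0,ik)=0$ for some real $k\neq0$. This cannot occur for $m\le2$, where Hypothesis \ref{h:speed} forces all roots of $d^+(0,\cdot)$ to be real. When it does occur, exponential convergence has to be read as an assumption, both in \cite{AS} and here. All derivatives of $q_*$ are bounded, by the traveling wave equation.

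\medskip\noindent\textbf{Standard facts.} We use no result from \cite{AS}. Besides the Lax--Milgram and Rellich theorems and the Fredholm alternative, we need the following. Facts (a) and (b) hold for every $s\in\R$, and also for $\mcl^*$, because $\rho^s\mcl\rho^{-s}$ is elliptic with smooth bounded coefficients. See \cite{Henry,Lunardi} for the semigroup theory.
\begin{enumerate}[(a)]
\item If $u,\mcl u\in L^2_s$, then $u\in H^{2m}_s$ and $\|u\|_{H^{2m}_s}\le C(\|u\|_{L^2_s}+\|\mcl u\|_{L^2_s})$.
\item $\mcl$ generates an analytic semigroup on $L^2_s$ with domain $H^{2m}_s$, consistently in $s$, and its adjoint is $e^{\mcl^*t}$ on $L^2_{-s}$. In particular, $e^{\mcl t}$ is strongly continuous on $H^1_s$, and $e^{\mcl}:L^2_s\to H^{2m}_s$ is bounded.
\item Let $A$ generate an analytic semigroup on $L^2$, and fix $t,\Lambda>0$ and $\vartheta\in(\frac\pi2,\pi)$. Suppose that $\|(A-\lambda)^{-1}\|\le M/|\lambda|$ on $\{|\arg\lambda|\le\vartheta,\ |\lambda|\ge\Lambda/t\}$. Then $e^{At}=-\frac1{2\pi i}\int e^{\lambda t}(A-\lambda)^{-1}d\lambda$ along the boundary of this set, and $\|e^{At}\|+t\|Ae^{At}\|\le C(M,\Lambda,\vartheta)$.
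\item Hardy's inequality $\|h\|_{L^2_{a-1}(0,\infty)}\le C\|h'\|_{L^2_a(0,\infty)}$ holds if $a<\frac12$ and $h(0)=0$, and also if $a>\frac12$ and $h(+\infty)=0$.
\end{enumerate}

\noindent\textbf{Origin of the ideas.} The individual devices below are classical. The quadratic partition of unity is that of IMS localization \cite{CFKS}, and the compactness argument is of the kind used for the limiting absorption principle \cite{Agmon}. The splitting in step (ii) is a $K$-functional estimate in the sense of real interpolation \cite{BL}. Passing through $L^2$ by duality goes back to Nash \cite{Nash}, and related weighted $L^2$ arguments have been applied to second order front problems in \cite{AHR,Patterson}. Krej\v{c}i\v{r}\'ik and Zuazua \cite{KZ} obtained the exponent $3/4$ from a Hardy inequality in a self-adjoint problem, using scaling variables. Our treatment of the nonlinearity follows \cite{FH,AS}. The contribution here is the derivation of the linear estimate from the spectral hypotheses by steps (i)--(iii), which requires neither self-adjointness nor positivity.

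\medskip\noindent\textbf{Outline.} Sections \ref{s:asym} and \ref{s:res} carry out step (i), and Section \ref{s:lin} carries out steps (ii) and (iii). The proof of Theorem \ref{t:main} ends in Section \ref{s:nonlin}. Sections \ref{s:profile} and \ref{s:low} are needed only for Theorems \ref{t:asy} and \ref{t:low}.

\section{Estimates from the asymptotic operators}\label{s:asym}

By Hypothesis \ref{h:speed}(i), $d^+(0,\nu-\eta_*)=\nu^2Q(\nu)$ for a real polynomial $Q$ with $Q(0)=\alpha$. Set
\[
\mcl_+=\partial_x^2Q(\partial_x),\qquad \mcl_-=d^-(0,\partial_x).
\]
On the half line $\pm x\ge1$, the difference $\mcl-\mcl_\pm$ is multiplication by the exponentially decaying function $f'(q_*)-f'(q_*(\pm\infty))$. Hypotheses \ref{h:speed} and \ref{h:left} say that $\Re Q(ik)$ and $-\Re d^-(0,ik)$ are positive for all real $k$. Together with the sign of $p_{2m}$, this gives
\begin{equation}\label{e:symbols}
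\Re Q(ik)\ge c\langle k\rangle^{2m-2},\qquad -\Re d^-(0,ik)\ge c\langle k\rangle^{2m},\qquad k\in\R,
\end{equation}
for some $c>0$. The energy space suggested by these bounds is the Hilbert space
\[
V=\{u\in L^2_{-1}:u'\in H^{m-1}\},\qquad \|u\|_V^2=\|u\|_{L^2_{-1}}^2+\|u'\|_{H^{m-1}}^2.
\]
Cutting off at $|x|\sim R$, with $R\to\infty$, and mollifying shows that $C_c^\infty$ is dense in $V$. Thus its antidual $V^*$ is a space of distributions, and $L^2_1\subset V^*$.

Choose smooth real functions $\chi_\pm$ with $\chi_+^2+\chi_-^2=1$, such that $\chi_+=0$ for $x\le0$ and $\chi_+=1$ for $x\ge1$. Put
\[
\mcb=\chi_+\mcl_+\chi_++\chi_-\mcl_-\chi_-,\qquad \mck=\mcl-\mcb.
\]

\begin{lemma}\label{l:split}
The operator $\mcb:V\to V^*$ is bounded and satisfies $-\Re\langle\mcb u,u\rangle\ge c\|u\|_V^2$. The operator $\mck:V\to V^*$ is compact.
\end{lemma}

\begin{proof}
Hardy's inequality with $a=0$ gives $\|\chi_+u\|_V\le C\|(\chi_+u)'\|_{H^{m-1}}$. Since $u=\chi_+(\chi_+u)+\chi_-(\chi_-u)$, the norm of $V$ is equivalent to $\|(\chi_+u)'\|_{H^{m-1}}+\|\chi_-u\|_{H^m}$. The claims about $\mcb$ now follow from \eqref{e:symbols}, Plancherel's theorem, and the identity
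\[
-\langle\mcb u,w\rangle=\langle Q(\partial_x)(\chi_+u)',(\chi_+w)'\rangle-\langle\mcl_-(\chi_-u),\chi_-w\rangle.
\]

The top order terms of $\mcl$ and $\mcb$ agree, so $\mck$ has order at most $2m-1$. Let $\zeta\in C_c^\infty(\R,[0,1])$ equal $1$ on $[-R,R]$, where $R>1$. Then $\zeta\mck$ maps $V$ boundedly to elements of $H^{1-m}$ with fixed compact support, so it is compact into $V^*$ by Rellich's theorem. The remainder $(1-\zeta)\mck$ is multiplication by the tail of an exponentially decaying function. Its norm from $L^2_{-1}$ to $L^2_1$ tends to zero as $R\to\infty$, so $\mck$ is compact.
\end{proof}

The second lemma shows that solutions of finite energy are bounded. This connects $V$ with Hypothesis \ref{h:res}, and is the source of the restriction $r>3/2$.

\begin{lemma}\label{l:far}
Let $r>3/2$. If $u\in V$ and $\mcl u=g\in L^2_r$, then
\[
\|u\|_{L^\infty}+\|u'\|_{H^{2m-1}_{r-1}}\le C\big(\|g\|_{L^2_r}+\|u\|_V\big).
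\]
The same holds with $\mcl^*$ in place of $\mcl$.
\end{lemma}

\begin{proof}
Let $E=\|g\|_{L^2_r}+\|u\|_V$. Fact (a) gives $\|u\|_{H^{2m}_{-1}}\le CE$, which proves the estimate on $x\le1$. The function $w=(\chi_+u)'\in L^2$ is supported in $x\ge0$ and solves
\[
Q(\partial_x)w'=\chi_+g+(\mcl_+\chi_+-\chi_+\mcl)u=:\tilde g.
\]
The operator in parentheses has exponentially decaying coefficients supported in $x\ge0$, so $\|\langle x\rangle^r\tilde g\|\le CE$. That is, the Fourier transform of $\tilde g$ has norm at most $CE$ in $H^r$. By \eqref{e:symbols}, the functions $k^j/Q(ik)$ with $0\le j\le2m-2$ are bounded together with all their derivatives, so they are multipliers of $H^r$. Hence $\|w'\|_{H^{2m-2}_r}\le CE$.

In particular, $w$ has a limit at $+\infty$, which vanishes because $w\in L^2$. Hardy's inequality gives $\|w\|_{H^{2m-1}_{r-1}}\le CE$. Since $r-1>1/2$, we conclude that $\|\chi_+u\|_{L^\infty}\le\|w\|_{L^1}\le CE$. For $\mcl^*$, replace $Q(\nu)$ by $Q(-\nu)$.
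\end{proof}

\section{Full resolvent estimates}\label{s:res}

For $\lambda\in\C$, define a space $V_\lambda$ by the norm
\[
\|u\|_\lambda^2=\|u\|_V^2+|\lambda|\,\|u\|^2,
\]
so that $V_0=V$, and $V_\lambda=H^m$ as a set when $\lambda\ne0$. We need only one estimate on the resolvent.

\begin{prop}\label{p:res}
There is a sector $S=\{|\arg\lambda|\le\vartheta\}\cup\{0\}$, with $\frac\pi2<\vartheta<\pi$, on which $\mcl-\lambda:V_\lambda\to V_\lambda^*$ is invertible with uniformly bounded inverse. The same holds for $\mcl^*$.
\end{prop}

\begin{proof}
First let $\Re\lambda\ge0$, and put $z=\langle(\lambda-\mcb)u,u\rangle$. Lemma \ref{l:split} gives $c\|u\|_V^2\le\Re z$ and $|\lambda|\|u\|^2\le|z|+C\|u\|_V^2$. Therefore
\begin{equation}\label{e:coercive}
\|u\|_\lambda^2\le C\,|\langle(\mcb-\lambda)u,u\rangle|,
\end{equation}
with $C$ independent of $\lambda$. By the Lax--Milgram theorem, $\mcb-\lambda:V_\lambda\to V_\lambda^*$ is invertible. Since $\mck$ is compact, $\mcl-\lambda$ is Fredholm of index zero. An element of its kernel is an eigenfunction in $H^{2m}$ if $\lambda\neq0$, by (a), and a bounded solution if $\lambda=0$, by Lemma \ref{l:far}. Hypothesis \ref{h:res} excludes both, so $\mcl-\lambda$ is invertible.

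Suppose that the inverses are not uniformly bounded on $\Re\lambda\ge0$. Then there are $\lambda_n$ in this half plane and $u_n$ such that
\[
\|u_n\|_{\lambda_n}=1,\qquad \|(\mcl-\lambda_n)u_n\|_{V_{\lambda_n}^*}\to0.
\]
Along a subsequence, $u_n$ converges to some $u$ weakly in $V$ and locally uniformly, and $\mck u_n\to\mck u$ in $V^*$. By \eqref{e:coercive}, $1\le C\|\mck u\|_{V^*}$, so $u\ne0$. Since $|\lambda_n|\|u_n\|^2\le1$, Fatou's lemma shows that $\lambda_n$ is bounded, and that along a further subsequence $\lambda_n\to\lambda$ with $u\in V_\lambda$. Testing against $C_c^\infty$ gives $(\mcl-\lambda)u=0$, which contradicts injectivity.

Finally, the inclusion $V_\lambda\to V_\lambda^*$ has norm at most $1/|\lambda|$. A Neumann series therefore extends the bound from each imaginary $\lambda\neq0$ to a disc of radius $\delta|\lambda|$ around it, with $\delta>0$ fixed. These discs and the half plane cover a sector $S$. The statement for $\mcl^*$ follows by taking adjoints.
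\end{proof}

The norm of $g$ in $V_\lambda^*$ is bounded by $|\lambda|^{-1/2}\|g\|$, and also by $\|g\|_{L^2_1}$. Thus, for $\lambda\in S$, the function $u=(\mcl-\lambda)^{-1}g$ satisfies
\begin{align}
|\lambda|\,\|u\|+|\lambda|^{1/2}\|u\|_V&\le C\|g\|\qquad(\lambda\ne0),\label{e:resL2}\\
\|u\|_V&\le C\|g\|_{L^2_1}.\label{e:resV}
\end{align}
In \eqref{e:resL2} we have $u\in H^{2m}$ by (a), so this is a bound on the usual $L^2$ resolvent. Fact (c) yields
\begin{equation}\label{e:analytic}
\|e^{\mcl t}\|+t\|\mcl e^{\mcl t}\|\le C,\qquad t>0.
\end{equation}
All three estimates also hold for $\mcl^*$.

\section{Linear semigroup estimates}\label{s:lin}

We can now prove the sharp linear decay estimate.

\begin{prop}\label{p:decay}
For $r>3/2$ and $t\ge0$, we have $\|e^{\mcl t}\|_{H^1_r\to H^1_{-r}}\le C(1+t)^{-3/2}$.
\end{prop}

The proof combines \eqref{e:analytic} with the following statement about the stationary equation.

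\begin{lemma}\label{l:cut}
Let $r>3/2$, $g\in L^2_r$ and $R\ge1$. Then $g=\mcl u_R+g_R$, where $u_R\in H^{2m}$ vanishes for $x\ge2R$ and
\[
\|u_R\|\le CR^{1/2}\|g\|_{L^2_r},\qquad \|g_R\|\le CR^{-3/2}\|g\|_{L^2_r}.
\]
The same holds for $\mcl^*$.
\end{lemma}

\begin{proof}
Normalize $\|g\|_{L^2_r}=1$, and let $u=\mcl^{-1}g\in V$. By \eqref{e:resV} and Lemma \ref{l:far},
\begin{equation}\label{e:static}
\|u\|_{L^2(-\infty,0)}+\|u\|_{L^\infty}+\|u'\|_{H^{2m-1}_{r-1}}\le C.
\end{equation}
Let $\theta_R(x)=\theta(x/R)$, where $\theta$ is smooth, equal to $1$ for $x\le1$ and to $0$ for $x\ge2$. Set $u_R=\theta_Ru$. Then $\|u_R\|\le CR^{1/2}$. Since $\mcl-\mcl_+$ is a multiplication operator on $x\ge1$,
\[
g_R=g-\mcl u_R=(1-\theta_R)g-[\mcl_+,\theta_R]u.
\]
The first term has norm $\bigo(R^{-r})$. As $\mcl_+$ contains only derivatives of order at least two, the commutator is a linear combination of terms $\theta_R^{(i)}u^{(j)}$ with $i\ge1$ and $2\le i+j\le2m$, each supported in $[R,2R]$. By \eqref{e:static}, such a term has norm $\bigo(R^{-2}R^{1/2})$ if $j=0$, and $\bigo(R^{-1}R^{1-r})$ if $j\ge1$. All of these are $\bigo(R^{-3/2})$. The proof for $\mcl^*$ is identical.
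\end{proof}

\begin{proof}[Proof of Proposition \ref{p:decay}]
For $t\ge1$, apply Lemma \ref{l:cut} with $R=\sqrt t$. By \eqref{e:analytic},
\begin{equation}\label{e:half}
\|e^{\mcl t}g\|\le\|\mcl e^{\mcl t}u_R\|+\|e^{\mcl t}g_R\|\le C\big(t^{-1}R^{1/2}+R^{-3/2}\big)\|g\|_{L^2_r}\le Ct^{-3/4}\|g\|_{L^2_r}.
\end{equation}
The same estimate holds for $\mcl^*$, so by duality $\|e^{\mcl t}\|_{L^2\to L^2_{-r}}\le Ct^{-3/4}$. Writing $e^{\mcl t}=e^{\mcl}e^{\mcl(t-1)}$ and using (b), we obtain
\begin{equation}\label{e:dual}
\|e^{\mcl t}\|_{L^2\to H^{2m}_{-r}}\le Ct^{-3/4},\qquad t\ge2.
\end{equation}
For $t\ge4$, compose \eqref{e:half} and \eqref{e:dual}, each at time $t/2$. For $t\le4$, use (b) and $H^1_r\subset H^1_{-r}$.
\end{proof}

\section{Nonlinear stability -- proof of Theorem \ref{t:main}}\label{s:nonlin}

By Taylor's formula, the weighted perturbation $p=\omega v$ solves
\[
p_t=\mcl p+N(p),\qquad N(p)=\omega^{-1}p^2\int_0^1(1-\xi)f''(q_*+\xi\omega^{-1}p)\,d\xi.
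\]
For each $a\in\R$, the function $\rho^a\omega^{-1/3}$ and its derivative are bounded. We write $\rho^a\omega^{-1}p^2=(\rho^a\omega^{-1/3})(\omega^{-1/3}p)^2$ and recall that $H^1$ is an algebra embedded in $L^\infty$. It follows that, for all $a,s\in\R$, the map $N:H^1_s\to H^1_a$ is smooth and satisfies
\begin{equation}\label{e:N}
\|N(p)-N(\tilde p)\|_{H^1_a}\le C\big(\|p\|_{H^1_s}+\|\tilde p\|_{H^1_s}\big)\|p-\tilde p\|_{H^1_s}
\end{equation}
on the unit ball of $H^1_s$. We also use the inequality
\begin{equation}\label{e:conv}
\int_0^t(1+t-\tau)^{-\gamma}(1+\tau)^{-\sigma}\,d\tau\le C(1+t)^{-\sigma},\qquad \gamma>1,\quad 0\le\sigma\le\gamma,
\end{equation}
which is seen by splitting the integral at $t/2$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $X$ be the Banach space of real-valued $p\in C([0,\infty),H^1_{-r})$ for which $\|p\|_X=\sup_{t}(1+t)^{3/2}\|p(t)\|_{H^1_{-r}}$ is finite. With $p_0=\omega v_0$, define
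\[
(\mathcal Tp)(t)=e^{\mcl t}p_0+\int_0^te^{\mcl(t-\tau)}N(p(\tau))\,d\tau.
\]
Use Proposition \ref{p:decay}, then \eqref{e:N} with $a=r$ and $s=-r$, and \eqref{e:conv} with $\gamma=\sigma=3/2$. On the unit ball of $X$, this gives
\[
\|\mathcal T0\|_X\le C_1\|p_0\|_{H^1_r},\qquad \|\mathcal Tp-\mathcal T\tilde p\|_X\le C_2(\|p\|_X+\|\tilde p\|_X)\|p-\tilde p\|_X.
\]
If $\delta=2C_1\|p_0\|_{H^1_r}$ is at most $\min(1,1/(4C_2))$, then $\mathcal T$ is a contraction of the closed ball of radius $\delta$. Its fixed point $p$ lies in $C([0,\infty),H^1_r)$, by (b) and the continuity of $N:H^1_{-r}\to H^1_r$. Since $N$ is locally Lipschitz, $p$ is the unique solution with initial value $p_0$. The bound $\|p\|_X\le\delta$ is the claimed estimate.
\end{proof}

\section{The asymptotic profile -- proof of Theorem \ref{t:asy}}\label{s:profile}

We first extend \eqref{e:half} to weaker weights. For $r'>3/2$ and $0\le a\le r'$,
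\begin{equation}\label{e:interp}
\|e^{\mcl t}\|_{L^2_a\to L^2}+\|e^{\mcl t}\|_{L^2\to L^2_{-a}}\le Ct^{-3a/(4r')},\qquad t\ge1.
\end{equation}
Indeed, let $\|g\|_{L^2_a}=1$ and split $g$ at $x=R=t^{3/(4r')}$. The right piece is $\bigo(R^{-a})$ in $L^2$, and the left piece is $\bigo(R^{r'-a})$ in $L^2_{r'}$. Apply \eqref{e:analytic} to the former and \eqref{e:half} to the latter. The second term in \eqref{e:interp} is handled by duality.

Now let $r>5/2$ and $g\in L^2_r$. By \eqref{e:static}, $\mcl^{-1}g$ has a limit $\kappa(g)$ at $+\infty$, and $\kappa$ is a bounded functional which is real on real data. Hardy's inequality applied to $h=\mcl^{-1}g-\kappa(g)\chi_+$ gives
\begin{equation}\label{e:decomp}
g=\kappa(g)g_0+\mcl h,\qquad g_0=\mcl\chi_+,\qquad \|h\|_{H^{2m}_{r-2}}\le C\|g\|_{L^2_r}.
\end{equation}
The functions $g_0$ and $g_1=\mcl(x\chi_+)$ are exponentially localized. Hence \eqref{e:decomp} gives $g_1=\kappa_1g_0+\mcl h_1$ with $h_1\in H^{2m}_1$, and
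\[
\psi=(x-\kappa_1)\chi_+-h_1
\]
solves $\mcl\psi=0$. It decays exponentially on the left, because it is square integrable there and $\mcl_-$ has no imaginary spatial eigenvalues. The uniqueness claimed in Theorem \ref{t:asy} follows from Hypothesis \ref{h:res}.

\begin{prop}\label{p:asy}
Let $r>5/2$ and $\mu(g)=-\kappa(g)/(2\sqrt{\pi\alpha})$. Then, for $t\ge1$,
\[
\|e^{\mcl t}g-t^{-3/2}\mu(g)\psi\|_{H^1_{-r}}\le Ct^{-2}\|g\|_{H^1_r}.
\]
\end{prop}

\begin{proof}
We may assume $t\ge6$. With $h$ as in \eqref{e:decomp}, write $e^{\mcl t}\mcl h=e^{\mcl t/3}(\mcl e^{\mcl t/3})e^{\mcl t/3}h$. Estimate the three factors by \eqref{e:dual}, by \eqref{e:analytic}, and by \eqref{e:interp} with $a=r-2$ and $r'=3a$. This gives
\[
\|e^{\mcl t}\mcl h\|_{H^1_{-r}}\le Ct^{-3/4}\,t^{-1}\,t^{-1/4}\|g\|_{L^2_r}=Ct^{-2}\|g\|_{L^2_r}.
\]
So it remains to treat the single function $g_0$, for which $\kappa(g_0)=1$.

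We use an explicit ansatz of the far-field/core form employed in \cite{PS,AS}. For small $\lambda\in S\setminus\{0\}$, the equation $\nu^2Q(\nu)=\lambda$ has a root $\nu=-\sqrt{\lambda/\alpha}+\bigo(|\lambda|)$, and $\Re\nu<0$. On $x\ge0$, the function $e^{\nu x}-1-\nu x$ and each of its derivatives is $\bigo(|\lambda|\langle x\rangle^2)$. Hence
\[
(\mcl-\lambda)(\chi_+e^{\nu x})=(\mcl\chi_+-\chi_+\mcl_+)e^{\nu x}=g_0+\nu g_1+\bigo(|\lambda|)\quad\text{in }L^2_1.
\]
Since $r>5/2$, the function $\phi=(1-\nu\kappa_1)\chi_+e^{\nu x}-\nu h_1\in H^{2m}$ therefore satisfies
\[
(\mcl-\lambda)\phi=g_0+\bigo(|\lambda|)\quad\text{in }L^2_1,\qquad \phi=\chi_++\nu\psi+\bigo(|\lambda|)\quad\text{in }H^1_{-r}.
\]
By \eqref{e:resV} and $V\subset H^1_{-r}$, we conclude that
\[
(\mcl-\lambda)^{-1}g_0=\chi_+-\sqrt{\lambda/\alpha}\,\psi+\bigo(|\lambda|)\quad\text{in }H^1_{-r}.
\]
For $\lambda\in S$ away from zero this also holds, directly by \eqref{e:resV}. Insert this expansion in the contour integral in (c), letting the arc shrink to the origin. The constant term integrates to zero, and the remainder contributes $\bigo(t^{-2})$. Hankel's formula $\frac1{2\pi i}\int_{\partial S}e^{\lambda t}\sqrt\lambda\,d\lambda=-t^{-3/2}/(2\sqrt\pi)$ gives the leading term.
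\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asy}]
Let $p$ be the solution from Section \ref{s:nonlin}, and put $n=N(p)$. Then $\|n(\tau)\|_{H^1_r}\le C(1+\tau)^{-3}\|p_0\|_{H^1_r}^2$. Define
\[
\alpha_*=\mu(p_0)+\int_0^\infty\mu(n(\tau))\,d\tau.
\]
The map $\mathcal T$ is smooth in $(p_0,p)$, so the implicit function theorem shows that $p\in X$, and hence $\alpha_*$, depends smoothly on $p_0$.

It suffices to consider $t\ge2$. For $\tau\le t/2$, Proposition \ref{p:asy} gives
\[
\|e^{\mcl(t-\tau)}n(\tau)-t^{-3/2}\mu(n(\tau))\psi\|_{H^1_{-r}}\le C\big(t^{-2}+\tau t^{-5/2}\big)\|n(\tau)\|_{H^1_r},
\]
and the integral of the right side over $[0,t/2]$ is $\bigo(t^{-2})$. The integral of $e^{\mcl(t-\tau)}n(\tau)$ over $[t/2,t]$ is $\bigo(t^{-3})$ by Proposition \ref{p:decay}. The integral of $t^{-3/2}\mu(n(\tau))\psi$ over $[t/2,\infty)$ is $\bigo(t^{-7/2})$. Each bound carries a factor $\|p_0\|_{H^1_r}^2$. Applying Proposition \ref{p:asy} to $e^{\mcl t}p_0$ completes the proof.
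\end{proof}

\section{Less localized perturbations -- proof of Theorem \ref{t:low}}\label{s:low}

For $r\ge0$, estimate \eqref{e:interp} will suffice. For $r<0$ we need one more bound, which we obtain by conjugating with a slowly varying weight, in the manner of Davies \cite{Davies}.

\begin{lemma}\label{l:moment}
For $0\le b\le2$ and $t\ge1$, we have $\|e^{\mcl t}\|_{L^2_2\to L^2_b}\le Ct^{b/2-3/4}$. The same holds for $\mcl^*$.
\end{lemma}

\begin{proof}
Let $w\ge1$ be smooth, equal to $1$ for $x\le1$ and to $x^2$ for $x\ge2$. Put $R=\sqrt t$ and $w_R(x)=w(x/R)$. Then $w_R\mcl w_R^{-1}=\mcl+\mce$, where $\mce=w_R[\mcl_+,w_R^{-1}]$. Expanding the commutator as in Lemma \ref{l:cut}, we find
\[
\|\mce u\|\le CR^{-1}\|u'\|_{H^{2m-1}}+CR^{-2}\|u\|.
\]
The zeroth order term of $\mcl$ is bounded from $V$ to $L^2$. Solving for $u^{(2m)}$ and interpolating the intermediate derivatives thus gives $\|u'\|_{H^{2m-1}}\le C(\|u\|_V+\|\mcl u\|)$. By \eqref{e:resL2},
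\[
\|\mce(\mcl-\lambda)^{-1}\|\le C\big(R^{-1}+R^{-1}|\lambda|^{-1/2}+R^{-2}|\lambda|^{-1}\big)\le\tfrac12
\]
for $\lambda\in S$ with $|\lambda|\ge\Lambda/t$, provided that $\Lambda$ is a large constant and $t\ge\Lambda$. So fact (c) applies to $\mcl+\mce$, with constants independent of $t$.

Take $u_R$ and $g_R$ from Lemma \ref{l:cut} with $r=2$. Since $u_R=0$ and $g_R=g$ for $x\ge2R$, we obtain
\[
\|w_Re^{\mcl t}g\|\le C\big(t^{-1}\|w_Ru_R\|+\|w_Rg_R\|\big)\le Ct^{-3/4}\|g\|_{L^2_2}.
\]
The claim follows from $\rho^b\le CR^bw_R$, and from (b) when $t\le\Lambda$. The proof for $\mcl^*$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
Let $a=\min(\frac32,-s)$, so that $a>\frac12$ and $r+a>0$. We may assume $0\le\sigma<(r+a)/2$. We claim that
\[
\|e^{\mcl t}\|_{H^1_r\to H^1_s}\le C(1+t)^{-\sigma}.
\]
By (b), it suffices to prove this from $L^2_r$ to $L^2_s$ for $t\ge2$. If $r\ge0$, compose the two bounds in \eqref{e:interp}, taking $r'$ close to $3/2$. If $r<0$, then $s<-2$ and $a=3/2$, and the claim is the dual of Lemma \ref{l:moment} for $\mcl^*$ with $b=-r$.

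The argument for $r\ge0$ also applies with $r$ replaced by $3/2$. Since $\frac34+\frac a2>\max(1,\sigma)$, it gives $\|e^{\mcl t}\|_{H^1_{3/2}\to H^1_s}\le C(1+t)^{-\gamma}$ for some $\gamma>\max(1,\sigma)$. Now repeat the contraction argument of Section \ref{s:nonlin} in the norm $\sup_t(1+t)^\sigma\|p(t)\|_{H^1_s}$, using \eqref{e:N} for $N:H^1_s\to H^1_{3/2}$ together with \eqref{e:conv}.
\end{proof}

\section{Examples and discussion}

\noindent\textbf{Examples.} The hypotheses hold for the Fisher-KPP equation. By \cite{AG}, they also hold for the extended Fisher-KPP equation $u_t=-\delta^2u_{xxxx}+u_{xx}+u-u^2$ with $\delta$ small, which has no comparison principle. The rate in Theorem \ref{t:main} cannot be improved in any example, since $\mu(g_0)\neq0$ and therefore $\alpha_*\neq0$ when $\omega v_0$ is a small nonzero multiple of $g_0$.

\medskip\noindent\textbf{The role of the resonance condition.} The proof of Theorem \ref{t:main} uses Hypothesis \ref{h:res} only to show that $\mcl-\lambda$ is injective on $V_\lambda$. The space $V$ contains functions that are constant near $+\infty$, but none that grow linearly. It therefore detects a resonance while ignoring $\psi$.

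\medskip\noindent\textbf{Limitations.} The constant in Proposition \ref{p:res} comes from a compactness argument and is not explicit. We have also used that the equation is scalar, in passing from the dispersion relations to the coercivity bounds \eqref{e:symbols}. For systems, this step would require a suitable symmetrizer, which we do not pursue here.

\begin{thebibliography}{99}\small

\bibitem{Agmon} S. Agmon. Spectral properties of Schr\"odinger operators and scattering theory. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 2:151--218, 1975.

\bibitem{AHR} J. An, C. Henderson, and L. Ryzhik. Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation. arXiv:2108.07861.

\bibitem{Avery} M. Avery. Front selection in reaction-diffusion systems via diffusive normal forms. arXiv:2211.11829.

\bibitem{AG} M. Avery and L. Gar\'enaux. Spectral stability of the critical front in the extended Fisher-KPP equation. arXiv:2009.01506.

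\bibitem{AHS} M. Avery, M. Holzer, and A. Scheel. Selection mechanisms in front invasion. arXiv:2512.07764.

\bibitem{AS} M. Avery and A. Scheel. Asymptotic stability of critical pulled fronts via resolvent expansions near the essential spectrum. \emph{SIAM J. Math. Anal.}, 53:2206--2242, 2021. Numbering refers to arXiv:2012.02722.

\bibitem{AS2} M. Avery and A. Scheel. Universal selection of pulled fronts. \emph{Comm. Amer. Math. Soc.}, 2:172--231, 2022.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om. \emph{Interpolation Spaces: An Introduction}. Springer, 1976.

\bibitem{BK} J. Bricmont and A. Kupiainen. Renormalization group and the Ginzburg-Landau equation. \emph{Comm. Math. Phys.}, 150:193--208, 1992.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem{Davies} E. B. Davies. Uniformly elliptic operators with measurable coefficients. \emph{J. Funct. Anal.}, 132:141--169, 1995.

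\bibitem{EW} J.-P. Eckmann and C. E. Wayne. The nonlinear stability of front solutions for parabolic partial differential equations. \emph{Comm. Math. Phys.}, 161:323--334, 1994.

\bibitem{FH} G. Faye and M. Holzer. Asymptotic stability of the critical Fisher-KPP front using pointwise estimates. \emph{Z. Angew. Math. Phys.}, 70:13, 2019.

\bibitem{Gallay} T. Gallay. Local stability of critical fronts in nonlinear parabolic partial differential equations. \emph{Nonlinearity}, 7:741--764, 1994.

\bibitem{Henry} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Springer, 1981.

\bibitem{IY} S. Ibrahim and Z. Yue. Nonlinear stability of critical Fisher--KPP fronts with weak nonlocal advection. arXiv:2612.03808.

\bibitem{Kirchgassner} K. Kirchg\"assner. On the nonlinear dynamics of travelling fronts. \emph{J. Differential Equations}, 96:256--278, 1992.

\bibitem{KZ} D. Krej\v{c}i\v{r}\'ik and E. Zuazua. The Hardy inequality and the heat equation in twisted tubes. \emph{J. Math. Pures Appl.}, 94:277--303, 2010.

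\bibitem{Lunardi} A. Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{Nash} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{Patterson} R. Patterson. Convergence rates to traveling waves for an FKPP model with nonlinear advection. arXiv:2609.03084.

\bibitem{PS} A. Pogan and A. Scheel. Instability of spikes in the presence of conservation laws. \emph{Z. Angew. Math. Phys.}, 61:979--998, 2010.

\bibitem{SS} B. Sandstede and A. Scheel. Evans function and blow-up methods in critical eigenvalue problems. \emph{Discrete Contin. Dyn. Syst.}, 10:941--964, 2004.

\bibitem{Sattinger} D. H. Sattinger. On the stability of waves of nonlinear parabolic systems. \emph{Adv. Math.}, 22:312--355, 1976.

\end{thebibliography}

\end{document}
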